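\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $L^1\to L^\infty$ estimates of
Erdo\u{g}an, Green and Toprak for $H=\Delta^2+V$ on $\R^3$, for every type of
zero energy obstruction. Their case by case inversion of the Birman--Schwinger
operator is replaced by one a priori estimate and the inversion of one finite
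matrix. Both steps use the sign of the imaginary part of the free resolvent, and
neither needs the classification of resonances. For resonances of the first and
third kind the proof requires less decay of $V$. For the third kind it gives the
rate $|t|^{-3/4}$, modulo a finite rank operator, without spatial weights.
\end{abstract}

\title[A short proof of fourth order dispersive estimates]{A short proof of the
dispersive estimates for the fourth order Schr\"odinger equation in three
dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $V$ be a real, decaying potential on $\R^3$. This paper concerns the decay
in time of solutions to
$$
 iu_t=Hu,\qquad u(0,\cdot)=f,\qquad H=\Delta^2+V.
$$
Equations with fourth order dispersion appear in the work of Karpman and Shagalov
\cite{KS} on solitons. For $V=0$ the propagator maps $L^1$ to $L^\infty$ with
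norm $c|t|^{-3/4}$, see \cite{BKS}. Decay estimates with a potential were
obtained by Feng, Soffer and Yao \cite{FSY} when zero energy is regular, and by
Green and Toprak \cite{GT} in four dimensions.

Erdo\u{g}an, Green and Toprak \cite{EGT} treated all threshold obstructions in
three dimensions. These correspond to nonzero bounded solutions of $H\psi=0$.
Zero is regular if there are none. There is a resonance of the first kind if such
solutions exist but none decays, of the second kind if one decays but none is in
$L^2$, and of the third kind if one is in $L^2$. The formal definition is
recalled in Definition~\ref{def:res}. We prove their main theorem in the
following form, where $\la x\ra=(1+|x|^2)^{1/2}$ and $P_{ac}(H)$ projects onto
the absolutely continuous subspace.

\begin{theorem}\label{thm:main}
Suppose that $V$ is real, that $|V(x)|\les\la x\ra^{-\beta}$, and that $H$ has no
positive eigenvalues.
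\begin{enumerate}[i)]
\item If $\beta>5$ and zero is regular or a resonance of the first kind, then
$$
 \|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-3/4}.
$$
\item If $\beta>11$ and zero is a resonance of the second or third kind, then
there are finite rank operators $F_t$ such that
$$
 \|F_t\|_{L^1\to L^\infty}\les\la t\ra^{-1/4},\qquad
 \|e^{-itH}P_{ac}(H)-F_t\|_{L^1\to L^\infty}\les|t|^{-3/4}.
$$
In particular, $\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}$ is $O(|t|^{-3/4})$ for
$|t|\le1$ and $O(|t|^{-1/4})$ for $|t|>1$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{EGT}, which assumes $\beta>5$, $7$, $11$ and
$15$ in the four respective cases. For the third kind, the remainder is bounded
there by $|t|^{-3/4}$ after multiplication by $\la x\ra^{-5/2}$ on both sides,
and by $|t|^{-1/2}$ without weights. The last bound has to be read for $|t|\ge1$,
since it cannot hold as $t\to0$, see Remark~\ref{rmk:small}. Both bounds follow
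from part ii).

The difficulty is to invert the Birman--Schwinger operator $M(\lambda)$ at energy
$\lambda^4$ as $\lambda\to0$. In \cite{EGT} this is done for each kind of
resonance in turn, by the method of Jensen and Nenciu \cite{JN} and nested
Feshbach formulas, following the terms of a Neumann series as they interact.
Expansions of this type are developed further in \cite{GG,CLSY,MWY}; see also
\cite{LWWY} for related decay estimates. Cheng, Huang, Huang and Zheng \cite{CHHZ}
removed the iteration, for $(-\Delta)^m+V$ in odd dimensions below $4m$. In the
present case they split $L^2$ into as many as five subspaces, rescale each, and
compute the limiting operator matrix. They invert it by passing to negative
energies and identifying two Gram matrices of opposite signs. Their result
includes pointwise kernel bounds, and assumes $\beta>9+4k$ for a resonance of the
$k$th kind.

Those arguments determine the leading terms of $M(\lambda)^{-1}$. The theorem
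needs little more than upper bounds, and these can be drawn from the inequality
$\im M(\lambda)\ge0$. Let $S$ be the finite rank projection associated with the
decaying solutions of $H\psi=0$. There are two steps.
\begin{enumerate}[1)]
\item The form $\im\la M\phi,\phi\ra$ controls the moments of $|V|^{1/2}\phi$ of
orders zero and one. With a compactness estimate, this bounds $(M+S)^{-1}$
(Proposition~\ref{prop:L}). Regular points and resonances of the first kind are
never distinguished. In both cases $S=0$, and the inversion is finished.
\item Removing $S$ amounts to inverting a finite matrix. The interaction of lower
order terms enters its leading part through a single scalar, which we do not
compute. Since $\im M\ge0$, this scalar can only increase the real part of the
matrix (Proposition~\ref{prop:B}).
\end{enumerate}

The surrounding framework is that of \cite{EGT}: Stone's formula, the symmetric
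resolvent identity, the oscillatory integral in Lemma~\ref{lem:osc}, the use of
vanishing moments, and the definiteness of the two forms in
Lemma~\ref{lem:forms}. Adding a projection to $M$ comes from \cite{JN}, and our
weight $K$ is a two-block version of the rescaling in \cite{CHHZ}. The double
difference used to prove \eqref{eq:Mprime} appears in \cite{GG}. The use of the
imaginary part at positive energies is classical, see Agmon \cite{Ag}, and
Richard and Tiedra de Aldecoa \cite{RT} use its sign at embedded thresholds
within the scheme of \cite{JN}. For the beam equation with a zero eigenvalue,
unweighted estimates modulo finite rank were proved in \cite{CLSY} for
$\beta>23$. We quote no result from these papers; beyond standard functional
analysis and spectral theory, everything needed is proved below.

Section~\ref{sec:not} fixes notation and Section~\ref{sec:free} treats the free
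resolvent. The two steps above are carried out in Section~\ref{sec:exp} and
applied to the spectral measure in Section~\ref{sec:low}.
Section~\ref{sec:large} covers the remaining energies and completes the proof.
Section~\ref{sec:sub} contains two elementary lemmas on the threshold subspaces,
whose proofs use only the definitions.

\section{Notation}\label{sec:not}

The hypotheses in the first sentence of Theorem~\ref{thm:main}, with $\beta>5$,
are in force throughout. We take $V\not\equiv0$, the free case being covered by
Section~\ref{sec:free}. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the
operator norm. We write $(f,g)=\int fg$, $\la f,g\ra=(f,\bar g)$ and
$\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.

For a scalar, vector or operator $X(\lambda)$, we write $X=O_1(\lambda^a)$ if $X$
is $C^1$ in $\lambda$ and $\|X\|+\lambda\|X'\|\les\lambda^a$. For functions of
$x$ or $y$ the bound is pointwise with a uniform constant, unless we say ``in
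$L^2$''. Exponents add under products. Since $(X^{-1})'=-X^{-1}X'X^{-1}$,
\begin{equation}\label{eq:inv}
 X=O_1(\lambda^a)\ \text{ and }\ \|X^{-1}\|\les\lambda^{-a}
 \quad\Longrightarrow\quad X^{-1}=O_1(\lambda^{-a}).
\end{equation}

Let $v=|V|^{1/2}$, and let $U=1$ where $V\ge0$ and $U=-1$ elsewhere. Since
$\la x\ra v\in L^2$, the moments
$$
 m_0(\phi)=\int v\phi\,dx\in\C,\qquad m_1(\phi)=\int xv\phi\,dx\in\C^3
$$
are bounded on $L^2$. Let $P$ be the orthogonal projection onto $\C v$, let
$Q=1-P$, and for $0<\lambda<1$ put $K=P+\lambda Q$. Then
\begin{equation}\label{eq:K}
 \|K\phi\|\approx|m_0(\phi)|+\lambda\|\phi\|,\qquad K^{-1}v=v,\qquad
 K^{-1}=O_1(\lambda^{-1}).
\end{equation}

\section{The free evolution}\label{sec:free}

For $\lambda$ in the open first quadrant, set
$$
 R_0(\lambda)=(\Delta^2-\lambda^4)^{-1}
 =\frac1{2\lambda^2}\big[(-\Delta-\lambda^2)^{-1}-(-\Delta+\lambda^2)^{-1}\big].
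$$
Its kernel is $(e^{i\lambda r}-e^{-\lambda r})/(8\pi\lambda^2r)$, where
$r=|x-y|$. This kernel is $O(|\lambda|^{-1})$ and extends continuously to
$\lambda>0$. From now on $\lambda>0$ unless stated otherwise. Let
$G_0(x,y)=-r/(8\pi)$ and
$$
 \Phi(x)=\frac{e^{i|x|}-e^{-|x|}}{8\pi|x|},\qquad
 \Phi_0=\Phi+\frac{|x|}{8\pi},\qquad
 \Phi_1=\frac{ie^{i|x|}+e^{-|x|}}{8\pi}-2\Phi .
$$
The kernels of $\lambda R_0$, $\lambda(R_0-G_0)$ and $\lambda^2R_0'$ are the
values of $\Phi$, $\Phi_0$ and $\Phi_1$ at $\lambda(x-y)$. The power series of
$\Phi_0$ in $|x|$ begins
$$
 \Phi_0(x)=a_0+a_1|x|^2+a_3|x|^4-a_4|x|^5+\cdots,
$$
\begin{equation}\label{eq:a}
 a_0=\frac{1+i}{8\pi},\qquad a_1=\frac{1-i}{48\pi},\qquad
 a_3=\frac{1+i}{960\pi},\qquad a_4=\frac1{2880\pi}.
\end{equation}
The powers $|x|$ and $|x|^3$ are absent, so $\Phi_0$ and
$\Phi_1=x\cdot\nabla\Phi_0-\Phi_0$ belong to $C^3(\R^3)$. By the explicit
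formulas, their derivatives of orders one, two and three are bounded. Moreover,
$\Phi$ and $\Phi_1$ are bounded and Lipschitz.

\begin{lemma}\label{lem:free}
For all $\lambda>0$ we have $R_0(x,y)=O_1(\lambda^{-1})$ and
\begin{align}
 (R_0-G_0)(x,y)&=a_0\lambda^{-1}+a_1\lambda r^2+r^4O_1(\lambda^3)\label{eq:short}\\
 &=a_0\lambda^{-1}+a_1\lambda r^2+a_3\lambda^3r^4-a_4\lambda^4r^5
   +r^6O_1(\lambda^5).\label{eq:long}
\end{align}
If $k\in\{2,3\}$, $\la x\ra^kf\in L^1$, and $f$ annihilates the polynomials of
degree less than $k$, then
\begin{equation}\label{eq:cancel}
 [(R_0-G_0)f](x)=O_1(\lambda^{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the boundedness of $\Phi$ and $\Phi_1$. The expansions follow
from the power series when $\lambda r\le1$, and from
$|\Phi_0(x)|+|\Phi_1(x)|\les\la x\ra$ when $\lambda r>1$. For \eqref{eq:cancel},
subtract from $\Phi_j(\lambda(x-y))$, $j=0,1$, its Taylor polynomial of degree
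$k-1$ in $y$ at $y=0$. The integral against $f(y)$ is unchanged, and the
remainder is $O(\lambda^k|y|^k)$ uniformly in $x$.
\end{proof}

\begin{lemma}\label{lem:osc}
If $0<\alpha<4$ and $g=O_1(\lambda^{-\alpha})$ on $(0,\infty)$, then, uniformly
in $0<a<b<\infty$,
$$
 \Big|\int_a^be^{-it\lambda^4}\lambda^3g(\lambda)\,d\lambda\Big|
 \les|t|^{-1+\alpha/4}.
$$
\end{lemma}

\begin{proof}
Let $s=|t|^{-1/4}$. The range $\lambda\le s$ contributes $O(s^{4-\alpha})$. On
the range $\lambda\ge s$, integrate by parts using the primitive
$ie^{-it\lambda^4}/(4t)$ of $e^{-it\lambda^4}\lambda^3$. The boundary terms and
the new integral are $O(|t|^{-1}s^{-\alpha})$.
\end{proof}

Taking $g=\im R_0(x,y)$ and $\alpha=1$ in Stone's formula gives the free
estimate.

\section{Resolvent expansions near zero}\label{sec:exp}

Put $M=M(\lambda)=U+vR_0(\lambda)v$ and $T=U+vG_0v$. Both are Hilbert--Schmidt
perturbations of the invertible operator $U$, hence Fredholm of index zero. The
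operator $T$ is self-adjoint and real, and $M$ is $C^1$ in $\lambda$ by dominated
convergence. Whenever $M$ is invertible, define
\begin{equation}\label{eq:RV}
 R_V(\lambda)(x,y)=R_0(\lambda)(x,y)-(b_x,M^{-1}b_y),\qquad
 b_y=vR_0(\lambda)(\cdot,y).
\end{equation}
This is the symmetric resolvent identity for $(H-\lambda^4-i0)^{-1}$; the limit
is justified in Section~\ref{sec:large}. Let $d\omega$ be the normalized measure
on the unit sphere. Since
$8\pi\im\Phi(x)=\sin|x|/|x|=\int e^{i\omega\cdot x}d\omega$, we have
\begin{equation}\label{eq:Im}
 \im\la M\phi,\phi\ra
 =\frac1{8\pi\lambda}\int_{\mathbb S^2}|\widehat{v\phi}(\lambda\omega)|^2\,d\omega\ge0.
\end{equation}

The following terminology is that of \cite[Definition~4.2]{EGT}.

\begin{defin}\label{def:res}
Let $S_1$ be the orthogonal projection onto the kernel of $QTQ$ in $QL^2$. Zero
is \emph{regular} if $S_1=0$. It is a \emph{resonance of the first kind} if
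$S_1\ne0$ and
$$
 T_1=S_1TPTS_1-\frac{\|V\|_1}{3(8\pi)^2}S_1vG_1vS_1,\qquad G_1(x,y)=|x-y|^2,
$$
is invertible on $S_1L^2$. (As $S_1v=0$, one may replace $G_1$ by $-2x\cdot y$,
which defines $T_1$ for all $\beta>5$.) Otherwise zero is a resonance of the
\emph{second or third kind}. We will not need to tell these two apart.
\end{defin}

We work instead with the finite dimensional space
$$
 \cN=\{\phi\in L^2:\ T\phi=0,\ m_0(\phi)=0,\ m_1(\phi)=0\}
$$
and the orthogonal projection $S$ onto it. Definition~\ref{def:res} enters only
through Lemma~\ref{lem:trivial}, which says that $S=0$ in case i) of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:M}
As $\lambda\to0$, uniformly in $\phi\in L^2$,
\begin{gather}
 \|(M-T)\phi\|\les\lambda^{-1}|m_0(\phi)|+o(1)\|\phi\|,\label{eq:MT}\\
 |m_0(\phi)|+\lambda|m_1(\phi)|
   \les\big(\lambda\im\la M\phi,\phi\ra\big)^{1/2}+o(\lambda)\|\phi\|,\label{eq:mom}\\
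 \|K^{-1}M'K^{-1}\|\les\lambda^{-2}.\label{eq:Mprime}
\end{gather}
\end{lemma}

\begin{proof}
The kernel of $M-T$ is $v(x)[a_0\lambda^{-1}+O(\min(r,\lambda r^2))]v(y)$. The
error tends to zero in Hilbert--Schmidt norm by dominated convergence, which
gives \eqref{eq:MT}. Likewise,
$$
 |\widehat{v\phi}(\lambda\omega)-m_0(\phi)+i\lambda\omega\cdot m_1(\phi)|
 \les\lambda\big\|\min(|x|,\lambda|x|^2)v\big\|\,\|\phi\|=o(\lambda)\|\phi\|.
$$
Since $\int|m_0-i\lambda\omega\cdot m_1|^2d\omega=|m_0|^2+\lambda^2|m_1|^2/3$,
\eqref{eq:mom} follows from \eqref{eq:Im}.

Finally, let $d(x)=\Phi_1(\lambda x)-\Phi_1(0)=O(\lambda|x|)$. As $\Phi_1$ is
even and has bounded second derivatives,
$$
 \Phi_1(\lambda(x-y))=\Phi_1(0)+d(x)+d(y)+O(\lambda^2|x||y|).
$$
Hence
$\lambda^2|(M'\phi,\eta)|\les(|m_0(\phi)|+\lambda\|\phi\|)(|m_0(\eta)|+\lambda\|\eta\|)$,
which is \eqref{eq:Mprime} by \eqref{eq:K}.
\end{proof}

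\begin{prop}\label{prop:L}
For small $\lambda>0$ the inverse $L=(M+S)^{-1}$ exists, and
$$
 KLK=O_1(\lambda),\qquad \im(Lv,v)\le0.
$$
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{eq:Fred}
 \|\phi\|\les\|(T+S)\phi\|+|m_0(\phi)|+|m_1(\phi)|.
\end{equation}
If not, the right side tends to zero along a sequence of unit vectors. Since
$T+S-U$ is compact, a subsequence converges to a unit vector $\phi$ for which the
right side vanishes. The ranges of $T$ and $S$ are orthogonal because $TS=0$, so
$T\phi=S\phi=0$. Then $\phi\in\cN$ and $\phi=S\phi=0$, a contradiction.

Now suppose that $(M+S)\phi=Kh$. Then $(T+S)\phi=Kh-(M-T)\phi$, and
$\im\la M\phi,\phi\ra=\im\la h,K\phi\ra\le\|h\|\|K\phi\|$. Using \eqref{eq:K},
\eqref{eq:Fred} and \eqref{eq:MT}, and then \eqref{eq:mom}, we get
\begin{align*}
 \|K\phi\|&\les\lambda\|h\|+|m_0(\phi)|+\lambda|m_1(\phi)|+o(\lambda)\|\phi\|\\
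 &\les\lambda\|h\|+\big(\lambda\|h\|\|K\phi\|\big)^{1/2}+o(1)\|K\phi\|.
\end{align*}
Thus $\|K\phi\|\les\lambda\|h\|$ for small $\lambda$. So $M+S$ is injective,
hence invertible, and $X=KLK$ satisfies $\|X\|\les\lambda$. Since
$\lambda K'=QK=KQ$, \eqref{eq:Mprime} gives
$$
 \lambda X'=QX+XQ-\lambda X(K^{-1}M'K^{-1})X=O(\lambda).
$$
Lastly, for $\phi=Lv$ we have $(Lv,v)=\la\phi,(M+S)\phi\ra$, whose imaginary part
is nonpositive by \eqref{eq:Im}.
\end{proof}

If $S=0$, this completes the inversion of $M$. For the rest of the section assume
that $\beta>11$ and $S\neq0$. By Lemma~\ref{lem:forms}, $|v\phi|\les|V|$ for
each $\phi\in\cN$, so $\la x\ra^6v\phi\in L^1$. Let $\cE$ consist of those
$\phi\in\cN$ for which all second moments of $v\phi$ vanish as well. Both spaces
are invariant under conjugation. Choose a real orthonormal basis
$\{\phi_j\}_{j\in I\sqcup J}$ of $\cN$ such that $\{\phi_j\}_{j\in J}$ spans
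$\cE$, and put
$$
 f_j=v\phi_j,\qquad \tau_j=\int|y|^2f_j(y)\,dy,\qquad
 B_{jk}(\lambda)=\delta_{jk}-(L\phi_j,\phi_k).
$$
The $\tau_j$ are real, and $\tau_j=0$ for $j\in J$. The operators $M$, $S$ and $L$
are symmetric for the bilinear form $(\cdot,\cdot)$, so $B$ is a symmetric
matrix. We denote its blocks by $B_{II}$, $B_{IJ}$, and so on. If $I$ or $J$ is
empty, the corresponding blocks are omitted.

Since $T\phi_j=0$, we have $M\phi_j=v(R_0-G_0)f_j$. Now $f_j$ annihilates affine
functions, and $\la x\ra^4v\in L^2$ because $\beta>11$. Therefore
\eqref{eq:short} gives
\begin{equation}\label{eq:Mphi}
 M\phi_j=a_1\lambda\tau_jv+O_1(\lambda^3)\quad\text{in }L^2.
\end{equation}

\begin{prop}\label{prop:B}
For small $\lambda>0$, both $B$ and $M$ are invertible, and
\begin{equation}\label{eq:Minv}
 M^{-1}h=Lh+\sum_{j,k}(B^{-1})_{jk}\,(L\phi_k,h)\,L\phi_j,\qquad
 B^{-1}=\lambda^{-4}D+O_1(\lambda^{-3}).
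\end{equation}
Here $D$ is a real constant matrix that vanishes outside the block $J\times J$.
\end{prop}

\begin{proof}
From $(M+S)\phi_j=M\phi_j+\phi_j$ we get $L\phi_j=\phi_j-LM\phi_j$. Using this
twice,
$$
 B_{jk}=(M\phi_j,L\phi_k)=(M\phi_j,\phi_k)-(M\phi_j,LM\phi_k).
$$
We expand the first term by \eqref{eq:long} and the second by \eqref{eq:Mphi}.
Proposition~\ref{prop:L} and \eqref{eq:K} give $(Lv,v)=O_1(\lambda)$,
$Lv=O_1(1)$ in $L^2$, and $L=O_1(\lambda^{-1})$. Hence
\begin{equation}\label{eq:B}
\begin{split}
 B_{jk}={}&a_3\lambda^3A_{jk}-a_1^2\lambda^2(Lv,v)\tau_j\tau_k+a_4\lambda^4E_{jk}\\
 &+(|\tau_j|+|\tau_k|)O_1(\lambda^4)+O_1(\lambda^5),
\end{split}
\end{equation}
where $A$ and $E$ are the real symmetric matrices
\begin{equation}\label{eq:AE}
 A_{jk}=\iint r^4f_j(x)f_k(y)\,dx\,dy,\qquad
 E_{jk}=-\iint r^5f_j(x)f_k(y)\,dx\,dy.
\end{equation}
By Lemma~\ref{lem:forms}, $A$ vanishes outside $I\times I$, and $A_{II}$ and
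$E_{JJ}$ are positive definite. In particular,
$$
 B_{II}=O_1(\lambda^3),\qquad B_{IJ}=O_1(\lambda^4),\qquad
 B_{JJ}=a_4\lambda^4E_{JJ}+O_1(\lambda^5).
$$

The first two terms of \eqref{eq:B} can have the same size, but they cannot
cancel. Indeed, by \eqref{eq:a}, $\re a_3>0$ and $-a_1^2$ is a positive multiple
of $i$. As $\im(Lv,v)\le0$, we have $\re[-a_1^2(Lv,v)]\ge0$. So for $c\in\C^I$
and small $\lambda$,
$$
 \re\la B_{II}c,c\ra\ge\lambda^3(\re a_3)\la A_{II}c,c\ra-O(\lambda^4)|c|^2
 \gtrsim\lambda^3|c|^2.
$$
By \eqref{eq:inv}, $B_{II}^{-1}=O_1(\lambda^{-3})$. Consequently
$$
 Y:=B_{II}^{-1}B_{IJ}=O_1(\lambda),\qquad
 Z:=B_{JJ}-B_{JI}Y=\lambda^4\big(a_4E_{JJ}+O_1(\lambda)\big),
$$
and $Z^{-1}=\lambda^{-4}(a_4E_{JJ})^{-1}+O_1(\lambda^{-3})$. The block inversion
formula
$$
 B^{-1}=\begin{pmatrix}B_{II}^{-1}+YZ^{-1}Y^{\mathsf T}&-YZ^{-1}\\
 -Z^{-1}Y^{\mathsf T}&Z^{-1}\end{pmatrix}
$$
now gives the claim on $B^{-1}$, with $D_{JJ}=(a_4E_{JJ})^{-1}$.

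Finally, $ML=1-SL$, so $ML\phi_j=\sum_lB_{lj}\phi_l$. Thus $M$ maps the proposed
expression for $M^{-1}h$ to $h-SLh+\sum_k(L\phi_k,h)\phi_k=h$. Being surjective
and of index zero, $M$ is invertible.
\end{proof}

\section{Low energy dispersive estimates}\label{sec:low}

By Lemma~\ref{lem:osc}, terms of size $O_1(\lambda^{-1})$ in the spectral density
decay like $|t|^{-3/4}$, and terms of size $O_1(\lambda^{-3})$ like $|t|^{-1/4}$.
The low energy estimates therefore reduce to the following statement.

\begin{theorem}\label{thm:low}
Let $\lambda>0$ be small. If $S=0$, then $R_V(x,y)=O_1(\lambda^{-1})$. If
$S\ne0$ and $\beta>11$, then
\begin{equation}\label{eq:low}
 \im R_V(x,y)=\sum_j\big[\psi_j(x)g_j(\lambda,y)+g_j(\lambda,x)\psi_j(y)\big]
 +O_1(\lambda^{-1}),
\end{equation}
where the functions $\psi_j=G_0f_j$ are real and bounded, and
$g_j=O_1(\lambda^{-3})$.
\end{theorem}

\begin{proof}
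Since $\Phi$ and $\Phi_1$ are Lipschitz, $R_0(z,y)-R_0(0,y)=|z|\,O_1(1)$. Hence
$b_y=R_0(0,y)v+O_1(1)$ in $L^2$, and by \eqref{eq:K},
$K^{-1}b_y=O_1(\lambda^{-1})$ in $L^2$, uniformly in $y$.
Proposition~\ref{prop:L} gives
$$
 (b_x,Lb_y)=\big(K^{-1}b_x,(KLK)K^{-1}b_y\big)=O_1(\lambda^{-1}).
$$
By \eqref{eq:RV} this settles the case $S=0$. Otherwise, \eqref{eq:Minv} yields
\begin{equation}\label{eq:sing}
 R_V(x,y)=-\sum_{j,k}(B^{-1})_{jk}\,(b_x,L\phi_j)(b_y,L\phi_k)+O_1(\lambda^{-1}).
\end{equation}
As $L\phi_j=\phi_j-LM\phi_j$, we can write $(b_x,L\phi_j)=\psi_j(x)+w_j(x)$,
where $\psi_j$ is bounded by Lemma~\ref{lem:forms} and
$$
 w_j(x)=[(R_0-G_0)f_j](x)-\big(K^{-1}b_x,(KLK)K^{-1}M\phi_j\big).
$$
By \eqref{eq:Mphi}, $K^{-1}M\phi_j=a_1\lambda\tau_jv+O_1(\lambda^2)$ in $L^2$.
Together with \eqref{eq:cancel}, this shows that
$$
 w_j=O_1(\lambda)\ \text{ for all }j,\qquad w_j=O_1(\lambda^2)\ \text{ for }j\in J.
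$$
Since $D$ is supported in $J\times J$, it follows that
$\sum_{j,k}(B^{-1})_{jk}w_j(x)w_k(y)=O_1(\lambda^{-1})$. By the symmetry of $B$,
the other products in \eqref{eq:sing} contribute
$\sum_j[\psi_j(x)h_j(y)+h_j(x)\psi_j(y)]$, where
$$
 h_j=-\sum_k(B^{-1})_{jk}\big(\tfrac12\psi_k+w_k\big)
 =-\frac1{2\lambda^4}\sum_kD_{jk}\psi_k+O_1(\lambda^{-3}).
$$
The term of order $\lambda^{-4}$ is real, so \eqref{eq:low} holds with
$g_j=\im h_j$.
\end{proof}

\section{The perturbed evolution for large energy}\label{sec:large}

\begin{prop}\label{prop:large}
The operator $M(\lambda)$ is invertible for every $\lambda>0$. For each
$\lambda_0>0$, we have $(R_V-R_0)(x,y)=O_1(\lambda^{-2})$ on
$[\lambda_0,\infty)$.
\end{prop}

\begin{proof}
Fix $\lambda>0$, suppose that $M\phi=0$, and put $f=v\phi$ and $u=-R_0f$. Then $u$
is bounded, $\phi=Uvu$, $f=Vu$, and $Hu=\lambda^4u$ as distributions. By
\eqref{eq:Im}, $\hat f$ vanishes on the sphere of radius $\lambda$. For $|x|\ge1$,
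with a constant depending on $\lambda$,
$$
 R_0(x,y)=\frac{e^{i\lambda|x|}}{8\pi\lambda^2|x|}\,e^{-i\lambda y\cdot x/|x|}
 +O\Big(\frac{\la y\ra^2}{|x|^2}\Big).
$$
For $|y|\le|x|/2$ this follows from $r=|x|-y\cdot x/|x|+O(|y|^2/|x|)$. For
$|y|>|x|/2$ it holds because both kernels are bounded. Since $\beta>5$, we have
$\la y\ra^2f\in L^1$, and therefore $u=O(|x|^{-2})$. So $u$ and $\Delta^2u$ are
in $L^2$. As $H$ has no positive eigenvalues, $u=0$ and $\phi=0$. Thus $M$ is
injective, hence invertible.

Lemma~\ref{lem:free} gives $M-U=O_1(\lambda^{-1})$, and $b_y=O_1(\lambda^{-1})$
in $L^2$. So $M^{-1}$ is bounded on $[\lambda_0,\infty)$, by a Neumann series
for large $\lambda$ and by continuity on compact intervals. By \eqref{eq:inv},
$M^{-1}=O_1(1)$ there, and \eqref{eq:RV} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\lambda$ in the open first quadrant and near the positive axis,
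\eqref{eq:RV} is the kernel of $(H-\lambda^4)^{-1}$. By dominated convergence and
Proposition~\ref{prop:large}, this kernel is continuous in $\lambda$ up to the
positive axis, and bounded in $x,y$ locally uniformly in $\lambda$. Stone's
formula then shows that the spectrum of $H$ in $(0,\infty)$ is absolutely
continuous. The negative spectrum is discrete by Weyl's theorem, so $P_{ac}(H)$
is the spectral projection of $(0,\infty)$. As $H$ is real, Stone's formula reads
\begin{equation}\label{eq:stone}
 e^{-itH}P_{ac}(H)(x,y)=\lim_{a\to0,\ b\to\infty}\frac4\pi\int_a^b
 e^{-it\lambda^4}\lambda^3\im R_V(\lambda)(x,y)\,d\lambda,
\end{equation}
where the limit is taken after pairing with functions in $L^1\cap L^2$.

In case i), $S=0$ by Lemma~\ref{lem:trivial}. Theorem~\ref{thm:low} and
Proposition~\ref{prop:large} give $R_V=O_1(\lambda^{-1})$ on all of $(0,\infty)$,
and Lemma~\ref{lem:osc} with $\alpha=1$ proves the claim.

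In case ii), let $\chi$ be a smooth cutoff that equals one near zero and is
supported where Theorem~\ref{thm:low} applies. Define
\begin{gather*}
 \gamma_j(t,x)=\frac4\pi\int_0^\infty
 e^{-it\lambda^4}\lambda^3\chi(\lambda)g_j(\lambda,x)\,d\lambda,\\
 F_t(x,y)=\sum_j\big[\psi_j(x)\gamma_j(t,y)+\gamma_j(t,x)\psi_j(y)\big].
\end{gather*}
The rank of $F_t$ is at most $2\dim\cN$. The integrand defining $\gamma_j$ is
bounded and has bounded support, so Lemma~\ref{lem:osc} with $\alpha=3$ gives
$|\gamma_j|\les\la t\ra^{-1/4}$, and the same bound for $F_t(x,y)$. If we subtract
$\chi$ times the sum in \eqref{eq:low} from $\im R_V$, what is left is
$O_1(\lambda^{-1})$ on $(0,\infty)$. Its contribution to \eqref{eq:stone} is
$O(|t|^{-3/4})$, uniformly in $x$ and $y$.
\end{proof}

\begin{rmk}\label{rmk:small}
We have shown that $\im(R_V-R_0)$ is $O_1(\lambda^{-3})$ near zero and
$O_1(\lambda^{-2})$ elsewhere. Hence
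$\|e^{-itH}P_{ac}(H)-e^{-it\Delta^2}\|_{L^1\to L^\infty}\les|t|^{-1/2}$ for
$|t|\le1$. By scaling, the free propagator has norm exactly $c|t|^{-3/4}$ with
$c>0$. So the rate $|t|^{-3/4}$ cannot be improved as $t\to0$ by subtracting
uniformly bounded operators.
\end{rmk}

\section{Threshold spectral subspaces}\label{sec:sub}

It remains to verify the two lemmas about $\cN$ that were used above.

\begin{lemma}\label{lem:trivial}
If zero is regular or a resonance of the first kind, then $\cN=\{0\}$.
\end{lemma}

\begin{proof}
Let $\phi\in\cN$. Then $Q\phi=\phi$ and $T\phi=0$, so $S_1\phi=\phi$. Since
$T\phi=0$ and $m_1(\phi)=0$, each of the two terms of $T_1\phi$ vanishes. Under
either hypothesis, $\phi=0$.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $\beta>11$. For each $\phi\in\cN$, the function $G_0v\phi$ is bounded and
$|v\phi|\les|V|$. The matrix $A$ in \eqref{eq:AE} vanishes outside $I\times I$,
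and $A_{II}$ and $E_{JJ}$ are positive definite.
\end{lemma}

\begin{proof}
Let $f=v\phi$. Since $\int f=0$,
$$
 8\pi|G_0f(x)|=\Big|\int(|x-y|-|x|)f(y)\,dy\Big|\le\int|y||f(y)|\,dy<\infty.
$$
The equation $T\phi=0$ says that $\phi=-UvG_0f$. Hence $|f|\les|V|$, and $f\ne0$
unless $\phi=0$.

In $r^4=(|x|^2-2x\cdot y+|y|^2)^2$, only the terms of degree two in both $x$ and
$y$ contribute to $A$. Thus
$$
 A_{jk}=2\tau_j\tau_k+4\sum_{p,q=1}^3\Big(\int x_px_qf_j\,dx\Big)
 \Big(\int x_px_qf_k\,dx\Big),
$$
and the claims on $A$ follow from the definition of $\cE$.

For $E$ we use a classical representation from the theory of conditionally
positive definite kernels. The function $q(s)=1-s^2/2+s^4/24-\cos s$ is
nonnegative and $O(\min(s^4,s^6))$. By rotation and scaling,
$$
 \int_{\R^3}q(x\cdot\xi)\,|\xi|^{-8}\,d\xi=\kappa|x|^5
 \qquad\text{for some }0<\kappa<\infty.
$$
Let $\phi\in\cE$ be real and nonzero. Every monomial in $(x,y)$ of degree at most
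four has degree at most two in one of the variables, so it integrates to zero
against $f(x)f(y)$. By Fubini's theorem,
$$
 -\kappa\iint|x-y|^5f(x)f(y)\,dx\,dy
 =\int_{\R^3}|\hat f(\xi)|^2|\xi|^{-8}\,d\xi>0.\qedhere
$$
\end{proof}

\begin{rmk}
By \cite[Section~7]{EGT}, $\cN$ and $\cE$ are the spaces denoted there by
$S_2L^2$ and $S_3L^2$. They parametrize the decaying solutions of $H\psi=0$ and
the zero energy eigenfunctions, respectively. This identification was not used.
\end{rmk}

\end{document}
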